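\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm(\roman*),leftmargin=0.9cm}

\newtheorem{mytheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{myremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Om}{\Omega}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\cS}{$\mathbf{S}$}
\newcommand{\cF}{$\mathbf{S_4}$}
\newcommand{\cO}{$\mathbf{O}$}

\begin{document}

\title[Exact spread of symplectic and orthogonal groups]{On the exact spread of almost simple \\ symplectic and orthogonal groups}
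\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D06; Secondary 20F05, 20P05, 51E21}
\keywords{Classical groups; Uniform spread; Blocking sets}

\begin{abstract}
Harper proved that the cyclic extensions of the simple symplectic and odd-dimensional orthogonal groups, apart from $S_6$, have uniform spread at least two. We compute the spread and uniform spread in the two families where they stay bounded as the rank grows. For $q$ even, both invariants equal $q$ for $\Sp_{2m}(q)$, $(m,q)\neq(2,2)$, and its extensions by field automorphisms. For socle $\Om_{2m+1}(q)$, with four possible exceptions, both are one less than the size of a smallest blocking set of a certain kind. The value is $q$ if the group contains $\SO_{2m+1}(q)$. Otherwise it lies between $\frac12(3q+1)$ and $2q-1$, and it equals $\frac12(3q+1)$ when $q\equiv3\pmod 4$.
\end{abstract}

\maketitle

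\section{Introduction}

Let $G$ be a finite noncyclic group. Its \emph{spread} $s(G)$, introduced by Brenner and Wiegold \cite{BW}, is the largest $k$ such that any nontrivial $x_1,\dots,x_k\in G$ admit an element $g$ with $\<x_i,g\>=G$ for every $i$. The \emph{uniform spread} $u(G)$ is the largest $k$ for which $g$ can always be found in one prescribed conjugacy class. For nonabelian simple groups, Guralnick and Kantor \cite{GK} obtained $u(G)\geq1$, and Breuer, Guralnick and Kantor \cite{BGK} obtained $u(G)\geq2$. Burness, Guralnick and Harper \cite{BGH} later proved that $s(G)\geq2$ whenever all proper quotients of $G$ are cyclic.

Exact values are much harder to come by. They are known for the symmetric groups, the alternating groups of even degree, $\mathrm{PSL}_2(q)$ with $q\not\equiv3\pmod4$, $\Sp_{2m}(2)$ and some individual groups (see \cite{BH} and the survey \cite{HSurvey}).

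Let $\A$ be the collection of groups $\<T,\theta\>$, where $\theta\in\mathrm{Aut}(T)$ and $T$ is either $\PSp_{2m}(q)'$ with $m\geq2$, or $\Om_{2m+1}(q)$ with $q$ odd and $m\geq3$. The main theorem of Harper \cite{H17} states that $u(G)\geq2$ for all $G\in\A$ other than $S_6$. In two families in $\A$ the spread is bounded in terms of $q$ alone. Building on Guralnick and Shalev \cite{GSh}, Harper showed that
\begin{align*}
s(G)&\leq q &&\text{if $T=\Sp_{2m}(q)$, $q$ is even and $\theta$ is not a graph-field automorphism,}\\
s(G)&<\tfrac12(q^2+q) &&\text{if $T=\Om_{2m+1}(q)$.}
\end{align*}
He also proved $u(G)\geq q-1$ for $m\geq16$ and $m\geq18$, respectively (see \cite[Theorem~4 and Section~4.4]{H17}). The later paper \cite{H21} determines all sequences of almost simple groups of bounded spread, but we know of no improvement on the bounds above.

Our first result shows that the symplectic upper bound is always attained.

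\begin{mytheorem}\label{thm:Sp}
Let $G=\<T,\theta\>\in\A$, where $T=\Sp_{2m}(q)$, $q$ is even and $(m,q)\neq(2,2)$. If $\theta$ is not a graph-field automorphism, then $s(G)=u(G)=q$.
\end{mytheorem}

For orthogonal groups the spread turns out to be linear in $q$.

\begin{mytheorem}\label{thm:O}
Let $G\in\A$ have socle $\Om_{2m+1}(q)$, and let $d$ be the largest odd divisor of $q-1$.
\begin{enumerate}
\item If $\SO_{2m+1}(q)\leq G$, then $s(G)=u(G)=q$.
\item If $\SO_{2m+1}(q)\not\leq G$ and $G\neq\Om_7(3)$, then
\[ \tfrac12(3q+1)\leq u(G)\leq s(G)\leq 2q-d. \]
In particular, $s(G)=u(G)=\frac12(3q+1)$ if $q\equiv3\pmod4$.
\end{enumerate}
\end{mytheorem}

Theorem~\ref{thm:O} comes from an exact formula. Let $V$ be the natural module for $\Om_{2m+1}(q)$. A \emph{point} is a $1$-space of $V$, and a \emph{blocking set} is a set of points with a member in each hyperplane. Write $r_w$ for the reflection in a nonsingular vector $w$, and call $\<w\>$ \emph{admissible} if $-r_w\in G$. Let $\beta(G)$ be the least size of a blocking set of admissible points.

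\begin{mytheorem}\label{thm:Block}
Let $G\in\A$ have socle $\Om_{2m+1}(q)$, and assume that $G$ is not $\Om_7(3)$, $\Om_7(5)$, $\Om_9(5)$ or $\Om_{11}(5)$. Then $s(G)=u(G)=\beta(G)-1$.
\end{mytheorem}

\begin{myremark}
Since $u(\Om_7(3))\geq3$ by \cite{BGK}, every group in the two families with socle other than $A_6$ satisfies $u(G)\geq q$. This replaces the constant $2$ in \cite[Theorem~1]{H17} by a bound that is attained for every $q$ and $m$. A bound resembling Theorem~\ref{thm:O}(ii), namely $s(\mathrm{PSL}_2(q))\geq\frac12(3q-7)$ for primes $q\geq11$ with $q\equiv3\pmod4$, appears in \cite[Theorem~5]{BH}.
\end{myremark}

\begin{myremark}
The following cases remain open.
\begin{enumerate}
\item If $q\equiv1\pmod4$ and $\SO_{2m+1}(q)\not\leq G$, then we have no closed formula for $\beta(G)$. This is now purely a question about blocking sets of size between $\frac32(q+1)$ and $2q$.
\item For $\Om_7(3)$ we only obtain $3\leq u(G)\leq s(G)\leq5$. For the other three groups excluded from Theorem~\ref{thm:Block} we obtain $8\leq u(G)\leq s(G)\leq9$.
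\item We do not treat symplectic groups in odd characteristic or graph-field extensions of $\Sp_4(q)$. For these, $u(G)\to\infty$ as $|G|\to\infty$ by \cite[Theorem~3]{H17}.
\end{enumerate}
\end{myremark}

Let us outline the proofs. As in \cite{BG,H17}, we use Shintani descent to select an element $s\in T\theta$. It fixes a unique quadratic form or a unique point, and so lies in a large subgroup. The union bound of Guralnick and Kantor is too wasteful for this subgroup, so we conjugate $s$ in two stages. In Section~\ref{sec:Fix} we find a form or point that is moved by all of $x_1,\dots,x_k$. In Section~\ref{sec:Proof} we choose at random among the conjugates of $s$ that fix it. The upper bounds use the idea of Guralnick and Shalev \cite{GSh} of covering $V$ by reflecting hyperplanes. We use no new computer calculations, but we quote those of \cite{H17} for $\Sp_4(4).2$ and $\SO_7(3)$.

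\section{Preliminaries}

\subsection{Symplectic and orthogonal groups}
Write $q=p^f$. Theorem~\ref{thm:Sp} holds for $q=2$ by \cite{BGK}, which leaves three cases.
\[
\begin{array}{llll}
\mathbf{S}: & T=\Sp_{2m}(q), & n=2m\geq6, & \text{$q\geq4$ even;}\\
\mathbf{S_4}: & T=\Sp_4(q), & n=2m=4, & \text{$q\geq4$ even;}\\
\mathbf{O}: & T=\Om_{2m+1}(q), & n=2m+1\geq7, & \text{$q$ odd.}
\end{array}
\]
Let $V=\F_q^n$ be the natural module, with bilinear form $(\ ,\ )$ and, in case \cO, quadratic form $Q$. Let $X$ denote $\Sp_n$ or $\SO_n$, and let $\varphi$ raise coordinates to the $p$th power. We view $G$ as a group of semilinear maps inside $X(q){:}\<\varphi\>$.

We may assume that $\theta=\sigma$ or, in case \cO, that $\theta=\delta\sigma$. Here $\delta\in\SO(V)\setminus T$ and $\sigma=\varphi^i$ with $i\mid f$. Put $q_0=p^i$ and $q=q_0^e$, allowing $e=1$. Let $V_0$ be the natural module for $X(q_0)$. When proving lower bounds, we may replace each $x_i$ by a power of prime order.

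\subsection{Shintani descent}

\begin{lemma}\label{lem:Shintani}
There is a bijection between the $X(q)$-classes in $X(q)\sigma$ and the conjugacy classes of $X(q_0)$ with the following properties, where $s$ corresponds to $y$.
\begin{enumerate}
\item The maps $s^e$ and $y$ are conjugate over $\overline{\F}_q$, and $s$ fixes a nonzero vector if and only if $y$ does.
\item The $s$-invariant subspaces of $V$ correspond to the $y$-invariant subspaces of $V_0$, preserving dimension, inclusion and orthogonality.
\item The centralisers of $s$ and $y$ in the isometry groups of $V$ and $V_0$ are isomorphic, by a map sending $s^e$ to $y$.
\item In case \cO, we have $s\in T\sigma$ if and only if $y\in\Om(V_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $e=1$, take $s=y$. Otherwise take the Shintani map of \cite[Section~2.2]{H17}. By the Lang--Steinberg theorem, we can identify $V\otimes\overline{\F}_q$ with $V_0\otimes\overline{\F}_q$ so that $s$ extends to a Frobenius map $\sigma_0$ with fixed set $V_0$, and $V$ is the fixed set of $y^{-1}\sigma_0^e$. Thus $s^e=y$ on $V$. The vectors, subspaces and isometries on either side of (i)--(iii) are then those over $\overline{\F}_q$ that are invariant under both $\sigma_0$ and $y$. Part (iv) is \cite[Proposition~2.5]{H17}.
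\end{proof}

\subsection{Counting}
Let $\psi(t)=\exp(2\pi\sqrt{-1}\,\mathrm{Tr}_{\F_q/\F_p}(t)/p)$. If $Q$ is a nondegenerate quadratic form on a space $U$, $\ell$ is a linear functional and $t\neq0$, then
\begin{equation}\label{eq:Gauss}
\Big|\sum_{a\in U}\psi(tQ(a)+\ell(a))\Big|=|U|^{1/2}.
\end{equation}

\begin{lemma}\label{lem:Count}
Let $(U,Q)$ be a nondegenerate orthogonal space of dimension $2m\geq4$ over $\F_q$.
\begin{enumerate}
\item For $c\in\F_q$, the number of nonzero $a\in U$ with $Q(a)=c$ lies between $q^{2m-1}-q^m$ and $q^{2m-1}+q^m$. These vectors form one $\Om(U)$-orbit.
\item Let $D$ be a $j$-space of $U$, let $\ell\neq0$ be a functional and let $h\in\Or(U)$ be uniformly random. Then $\ell$ vanishes on $Dh$ with probability at most $q^{-j}+q^{1-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is standard. By \eqref{eq:Gauss}, the sum of $\psi(\ell(a))$ over the vectors with $Q(a)=c$ has modulus at most $(q-1)q^{m-1}$. Omitting $a=0$ can only decrease its real part. By (i), for $a\neq0$ the mean of $\psi(\ell(ah))$ therefore has real part at most $q^{1-m}$. The probability in (ii) is the mean of $q^{-j}\sum_{a\in D}\psi(\ell(ah))$.
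\end{proof}

We also need the minimum distance of the projective Reed--Muller codes \cite{Sor}.

\begin{theorem}\label{thm:RM}
Let $1\leq D\leq(n-1)(q-1)$ and write $D-1=a(q-1)+b$ with $0\leq b<q-1$. A homogeneous polynomial of degree $D$ that is not the zero function on $\F_q^n$ is nonzero on at least $\mu(D)=(q-b)q^{n-2-a}$ points.
\end{theorem}

The function $\mu$ is nonincreasing. For $n\geq7$, $q$ odd and $1\leq j\leq2q-2$, it satisfies
\begin{equation}\label{eq:mu}
\begin{gathered}
\mu(2q-2)=2q^{n-3},\qquad \mu(2q-1)=q^{n-3},\qquad \mu(3q-1-j)\geq jq^{n-4},\\
\mu(3q-1)=(q-1)q^{n-5},\qquad \mu(3q)\geq q^{n-5}.
\end{gathered}
\end{equation}

\section{Fixed points}\label{sec:Fix}

Sections~\ref{ss:Block}--\ref{ss:Points} concern case \cO. Let $\chi$ be the quadratic character of $\F_q$. The group $T$ has two orbits on nonsingular points, distinguished by $\chi\circ Q$. If $\SO(V)\leq G$, then both orbits are admissible, and otherwise exactly one is. A set $B$ of points is a blocking set if and only if the hyperplanes $w^\perp$, for $\<w\>\in B$, cover $V$.

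\subsection{Blocking sets}\label{ss:Block}
We use the following case of a theorem of Sz\H{o}nyi and Weiner \cite[Theorem~2.7]{SW}.

\begin{theorem}\label{thm:SW}
Let $q$ be odd and let $B$ be a minimal blocking set with $|B|<\frac32(q+1)$. Then every subspace that meets $B$ contains $1$ modulo $p$ points of $B$.
\end{theorem}

\begin{proposition}\label{prop:beta}
If $\SO(V)\leq G$, then $\beta(G)=q+1$. Otherwise
\[ \tfrac32(q+1)\leq\beta(G)\leq2q+1-d. \]
Moreover, $\beta(G)\leq2q-1$ if $q\geq7$, and $\beta(G)\leq2q-2$ if $q$ is a square.
\end{proposition}

\begin{proof}
No $q$ hyperplanes cover $V$, and the points of an anisotropic $2$-space form a blocking set. This proves the first claim. Now assume that $\SO(V)\not\leq G$, and scale $Q$ so that the admissible points are those with $\chi\circ Q=1$.

Suppose that $B$ is a minimal blocking set of admissible points with $|B|<\frac32(q+1)$. Choose a vector $b$ spanning each member. By Theorem~\ref{thm:SW}, $|B|\equiv1\pmod p$, and for every functional $L\neq0$ we have
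\[ \sum_{b}L(b)^{q-1}=|B|-|B\cap\ker L|=0 \]
in $\F_q$. The left side is a polynomial of degree $q-1$ in the coefficients of $L$, so it is the zero polynomial. Hence $\sum_bb^\alpha=0$ for every exponent vector $\alpha$ whose multinomial coefficient $\binom{q-1}{\alpha}$ is prime to $p$. By Lucas' theorem, this applies to each $\alpha=\sum_{j<f}p^j\alpha_j$ in which every $\alpha_j$ has total degree $p-1$. All monomials of
\[ Q^{(q-1)/2}=\prod_{j<f}\big(Q^{(p-1)/2}\big)^{p^j} \]
have this form. Thus $0=\sum_bQ(b)^{(q-1)/2}=|B|=1$ in $\F_q$, a contradiction.

For the upper bounds we may work in any nondegenerate orthogonal $3$-space, since each one embeds in $V$. First take
\[ Q=x^2+y^2+z^2-2xy-2yz-2zx. \]
The three coordinate points are admissible. So are $A_t=(1,-t,0)$, $B_t=(0,1,-t)$ and $C_t=(-t,0,1)$ for $t\neq0,-1$, where $Q$ takes the value $(1+t)^2$. Let $M\leq\F_q^\times$ have order $d$, so that $-1\notin M$. Take the coordinate points, the $A_t$ with $t\in M$, and the $B_t$ and $C_t$ with $t\in\F_q^\times\setminus(-M)$. These are $2q+1-d$ admissible points. A line missing the coordinate points contains points $A_a$, $B_b$, $C_c$ with $abc=1$, and if $b,c\in-M$ then $a\in M$. So we have a blocking set. (As a blocking set, this is the classical example of Megyesi \cite{Redei}.)

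Next take $Q=z^2+cxy$ with $c\neq0$, and let $S\subseteq\F_q$ contain $0$. The point $(0,0,1)$ and the points $(1,0,t)$, $(0,1,t)$ with $t\notin S$ are admissible. They block all lines except $z=ax+by$ with $a,b\in S$.

If $q\geq7$, we can choose $c$ so that $-c$ and $1+c$ are nonzero squares, because a circle has at least $q-1>4$ points. Taking $S=\{0,1\}$ and adding $(1,-1,0)$ and $(1,1,1)$ gives a blocking set of size $2q-1$. If $q=9$, take $c=1$ and $S=\F_3$, and add the points $(1,1,t)$ with $t\in\F_3$. This gives size $16$. For every other square $q$ we have $d\geq3$.
\end{proof}

The set of points external to a conic has been studied in the special case of a Baer subplane in \cite{PL}.

\subsection{Covers by hyperplanes}
Fix $\eta=\pm1$, and let $\Sigma$ be the set of points with $\chi\circ Q=\eta$. The next proof uses the polynomial approach to covering problems, which goes back to Jamison \cite{Jam} and Alon and F\"uredi \cite{AF}.

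\begin{proposition}\label{prop:Cover}
Let $q\geq5$. If at most $2q-2$ hyperplanes cover $\Sigma$, then they cover $V$.
\end{proposition}

\begin{proof}
Suppose not, and let $F=\prod L_i$, where the hyperplanes are the $\ker L_i$. We claim that some nonsingular point is uncovered. If $\<v\>$ is uncovered and singular, take an anisotropic $2$-space $W\leq v^\perp$. Then $\<v\>$ is the only singular point of $\<v\>\oplus W$, while Theorem~\ref{thm:RM} with $n=3$ gives a second uncovered point there. This proves the claim.

So fix an uncovered $v$ with $\chi(Q(v))=-\eta$. After adding hyperplanes that miss $v$, we may assume that there are exactly $2q-2$ distinct hyperplanes. Scale so that $L_i(v)=1$. The restrictions of the $L_i$ to $v^\perp$ are then distinct. Let $\Lambda$ consist of $2q-3$ nonzero restrictions together with $0$.

By Lemma~\ref{lem:Count}(ii), two given members of $\Lambda$ agree on a random totally singular $2$-space $R\leq v^\perp$ with probability at most $2/q^2$. The expected number of agreeing pairs is at most $(2q-2)(2q-3)/q^2$, which is less than $4$, and less than $3$ if $q=5$. Fix $R=\<r_1,r_2\>$ with at most $q-3$ agreeing pairs. Then $\Lambda$ has at least $q+1$ distinct restrictions to $R$. Hence $F$ vanishes on at least $q$ distinct lines of the affine plane $v+R$.

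For $z\in R^\perp$, use the relation $t^q=t$ to write
\[ F(z+t_1r_1+t_2r_2)=\sum_{0\leq i,j\leq q-1}g_{ij}(z)\,t_1^it_2^j\qquad(t_1,t_2\in\F_q). \]
Here $g_{ij}$ is a polynomial on $R^\perp$ of degree at most $2q-2-i-j$. Since $Q$ is constant on $z+R$, every $g_{ij}$ vanishes at each $z\in R^\perp$ with $\chi(Q(z))=\eta$.

Let $g=g_{ij}$ with $i+j\geq q$, so that $\deg g\leq q-2$. We show that $g(v)=0$. As $m\geq3$, there is a nondegenerate $2$-space $W\leq v^\perp\cap R^\perp$. Over $\F_{q^2}$, choose coordinates on $W$ with $Q(w)=w_1w_2$. The cyclic group $\SO(W)$ has order $q\pm1$ and acts by $(w_1,w_2)\mapsto(tw_1,t^{-1}w_2)$. Averaging $g(v+w)$ over this group removes every monomial $w_1^aw_2^b$ with $a\neq b$. The average is therefore $P(Q(w))$ for a polynomial $P$ with $\deg P\leq\frac12(q-3)$ and $P(0)=g(v)$. Now $Q$ takes every value on $W$, so $P(c)=0$ for the $\frac12(q-1)$ values $c$ with $\chi(Q(v)+c)=\eta$. Thus $P=0$ and $g(v)=0$.

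On $v+R$, therefore, $F$ is given by a polynomial of degree at most $q-1$. This polynomial is nonzero at $v$. It is also divisible by the equation of each line on which it vanishes, and there are at least $q$ such lines. This is a contradiction.
\end{proof}

\subsection{Nonsingular points}\label{ss:Points}

\begin{proposition}\label{prop:MovePoint}
Let $x_1,\dots,x_k\in G$ have prime order, where $k<\beta(G)$. Assume that
\[ \text{{\rm(a)} $q\geq7$,\quad or\quad {\rm(b)} $q=5$ and $k\leq8$,\quad or\quad {\rm(c)} $q\in\{3,5\}$ and $m\geq q+1$.} \]
Then some point of $\Sigma$ is moved by every $x_i$.
\end{proposition}

\begin{proof}
A nondegenerate $a$-space contains at most $\frac12(q^{a-1}+q^{(a-1)/2})$ points of $\Sigma$, and at most $\frac12(q+1)$ if $a=2$. A linear isometry acts as $\pm1$ on each nonsingular point that it fixes. We divide the elements $x$ of prime order into three types.
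\begin{enumerate}[(1)]
\item $x=-r_w$. The fixed points of $x$ are $\<w\>$ and the points of $w^\perp$.
\item $x$ is linear of odd order, or is a linear involution with a $2$-dimensional eigenspace. All but at most $\frac12(q+1)$ of its fixed points in $\Sigma$ lie in a subspace of codimension $2$.
\item $x$ is any other element.
\end{enumerate}
A linear element of type (3) is an involution whose eigenspaces both have dimension at least $3$. If $q\geq5$, it fixes at most $\frac12(q^{n-4}+3q^{n-5})\leq q^{n-4}-q^2$ points of $\Sigma$. If $x$ is nonlinear of order $l$, then by Galois descent its fixed points are those of an $\F_{q^{1/l}}$-form of $V$. Exactly $q^{2m/l}$ of them are nonsingular. So for $q\geq5$, an element of type (3) fixes at most $q^{n-4}$ points of $\Sigma$, and at most $q^{n-4}-q^2$ if $q$ is not a square.

To each $x_i=-r_w$ assign the hyperplane $w^\perp$. These hyperplanes do not cover $V$, since $k<\beta(G)$. Next take the elements of type (2) one at a time, and in case (c) also those of type (3), which are then linear. Assign to each a hyperplane containing its largest eigenspace for an eigenvalue $\pm1$.

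We can do this without covering $V$. Indeed, $k\leq2q-1$ by Proposition~\ref{prop:beta}, so at most $2q-2$ hyperplanes precede the current one. By \eqref{eq:mu} they miss at least $2q^{n-3}$ points. Some such point lies outside the eigenspace, which has codimension at least $2$, and we choose a hyperplane that misses this point.

Let $N$ be the number of assigned hyperplanes, $F$ the product of their equations, and $Z$ the set of points of $\Sigma$ on none of them. Then $Z$ is the support of $FQ(Q^{(q-1)/2}+\eta)$. This function is represented by a homogeneous polynomial of degree $N+q+1$, since we may multiply each monomial of $FQ$ by the $(q-1)$th power of one of its variables. Hence
\begin{equation}\label{eq:Z}
Z=\emptyset\quad\text{or}\quad|Z|\geq\mu(N+q+1).
\end{equation}

\emph{Cases {\rm(a)} and {\rm(b)}.} By Proposition~\ref{prop:beta} we have $k\leq2q-2$, and $k\leq2q-3$ if $q$ is a square. So $Z\neq\emptyset$ by Proposition~\ref{prop:Cover}. Let $j$ be the number of $x_i$ of type (3), so that $N\leq k-j$. The other $x_i$ together fix at most $\frac12k(q+1)<q^2$ points of $Z$. We now apply \eqref{eq:mu} and \eqref{eq:Z}.
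\begin{itemize}
\item If $k\leq2q-3$, then $|Z|\geq(j+1)q^{n-4}\geq jq^{n-4}+q^2$.
\item If $k=2q-2$ and $j\geq1$, then $q$ is not a square and $|Z|\geq jq^{n-4}\geq j(q^{n-4}-q^2)+q^2$.
\item If $k=2q-2$ and $j=0$, then $|Z|\geq(q-1)q^{n-5}\geq q^2$.
\end{itemize}
In each case some point of $Z$ is moved by all the $x_i$.

\emph{Case {\rm(c)}.} Let $Y$ be the set of vectors with $F\neq0$, and put $\kappa=|Y|/q^n$. Then $\kappa\geq(q-1)/q^3$ by \eqref{eq:mu}. The set $Y$ is a union of cosets of a subspace of codimension $b\leq2q-1\leq n-4$. By Parseval's identity and Cauchy--Schwarz, the moduli of the Fourier coefficients of its indicator function sum to at most $(\kappa q^b)^{1/2}$. By \eqref{eq:Gauss}, for each $c$ the number of $a\in Y$ with $Q(a)=c$ is at least
\[ \kappa q^{n-1}-(1-q^{-1})(\kappa q^b)^{1/2}q^{n/2}. \]
This is positive because $\kappa q^{n-b}>(q-1)^2$. So $Z\neq\emptyset$, and $|Z|\geq q^{2m-4}$ by \eqref{eq:mu} and \eqref{eq:Z}.

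The points of $Z$ fixed by $x_i$ lie in a nondegenerate subspace of dimension at most $m$. In total they number at most $\frac12(2q-1)(q^{m-1}+q^{(m-1)/2})$, which is less than $q^{2m-4}$. (The closest case is $(m,q)=(4,3)$, where we compare $80.5$ with $81$.)
\end{proof}

\subsection{Quadratic forms}\label{ss:Forms}
Now consider cases \cS{} and \cF. Let $\Q$ be the set of quadratic forms that polarise to $(\ ,\ )$. Given $Q\in\Q$, the members of $\Q$ are the forms $Q+(\,\cdot\,,u)^2$ with $u\in V$. The type of such a form is the type of $Q$ multiplied by $\psi(Q(u))$. The forms of type $\pm$ make up a $T$-orbit of size $\frac12(q^{2m}\pm q^m)$.

If $x\in G$ fixes $Q$, then its fixed forms correspond to the vectors $u$ with $ux=u$. So an element of prime order other than a transvection fixes at most $q^{2m-2}$ forms.

The transvection $t_w\colon a\mapsto a+(a,w)w$ fixes $Q$ if and only if $Q(w)=1$. Adding $(\,\cdot\,,cw)^2$ to such a form preserves this condition and multiplies the type by $\psi(c^2)$. Hence $t_w$ fixes exactly $\frac12q^{2m-1}$ forms of each type.

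\begin{proposition}\label{prop:MoveForm}
Let $x_1,\dots,x_q\in G$ have prime order. Then there is a form of each type that is moved by every $x_i$.
\end{proposition}

\begin{proof}
Fix a type. Suppose first that the $x_i$ are not $q$ distinct transvections. Then the number of forms of this type fixed by some $x_i$ is at most
\[ \tfrac12(q-1)q^{2m-1}+q^{2m-2}<\tfrac12(q^{2m}-q^m). \]

Now suppose that the $x_i=t_{w_i}$ are distinct. Only $q-1$ transvections have a given centre. So we may assume that $w_1,w_2$ are independent, and then $w_3$ is independent of one of them.

Two transvections $t_w$, $t_{w'}$ with $w,w'$ independent have $q^{2m-2}$ common fixed forms. If $(w,w')=0$, then these divide equally between the types, by the argument above. Otherwise they correspond to the forms on $\<w,w'\>^\perp$, and there are $\frac12(q^{2m-2}\pm q^{m-1})$ of the two types. So the number of forms of our type fixed by some $x_i$ is at most
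\[ \tfrac12q^{2m}-(q^{2m-2}-q^{m-1})<\tfrac12(q^{2m}-q^m).\qedhere \]
\end{proof}

\section{Proof of the main results}\label{sec:Proof}

\subsection{Element selection}\label{ss:Elements}
In each case we define $y\in X(q_0)$ and let $s\in T\theta$ correspond to $y$ under Lemma~\ref{lem:Shintani}.

\emph{Case \cS.} We take the element used in \cite[Section~4.2]{H17}. Let $y=y_1\perp y_2$, where $y_1\in\Sp_2(q_0)$ has order $q_0+1$. If $m$ is odd, then $y_2\in\Sp_{2m-2}(q_0)$ is irreducible of order $q_0^{m-1}+1$. If $m$ is even, then $y_2$ is a Singer cycle of $\mathrm{GL}_{m-1}(q_0)\leq\Sp_{2m-2}(q_0)$.

The orders of $y_1$ and $y_2$ are coprime. By Zsigmondy's theorem, a power of $y_2$ has prime order $r\geq m$ and distinct eigenvalues. So $y$ has distinct eigenvalues and $C_T(s)=\<s^e\>$. The minimal $s$-invariant subspaces are a nondegenerate $2$-space $U$, together with $U^\perp$ if $m$ is odd, or two totally isotropic $(m-1)$-spaces $E_1,E_2$ if $m$ is even.

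\emph{Case \cF.} Let $y$ be any element of order $q_0^2+1$. Then $s$ is irreducible and $C_T(s)=\<s^e\>$.

In both symplectic cases, $s^e$ has no eigenvalue $1$, so it fixes a unique form $Q\in\Q$. Hence $Q$ is the unique form fixed by $s$. The spaces $E_j$ are totally singular for $Q$, since $Q|_{E_j}$ is the square of an $s^e$-invariant functional.

\emph{Case \cO.} Choose $\varepsilon=\pm1$ with $q_0^m\equiv\varepsilon\pmod4$. Let $C\leq\SO^\varepsilon_{2m}(q_0)\leq X(q_0)$ be the cyclic group $\mathrm{GL}_1(q_0^m)$ or $\mathrm{GU}_1(q_0^m)$ of order $q_0^m-\varepsilon$. Its generators have nontrivial spinor norm. Let $y$ be a generator of $C$ if $\theta=\delta\sigma$, and the square of a generator if $\theta=\sigma$. The eigenvalues of $y$ are $1$ and $\lambda^{\pm q_0^j}$ for $0\leq j<m$, where $\lambda$ has even order and
\begin{equation}\label{eq:lambda}
|\lambda|\geq\tfrac12(q_0^m-1)>q_0^{m-1}+1.
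\end{equation}
In particular, these eigenvalues are distinct.

Thus $s$ fixes a vector $v$ with $Q(v)\in\F_{q_0}^\times$, and we scale $Q$ so that $Q(v)=1$. Put $U=v^\perp$. The minimal $s$-invariant subspaces are $\<v\>$, together with $U$ if $\varepsilon=-1$, or two totally singular $m$-spaces $E_1,E_2\leq U$ if $\varepsilon=1$. The isometries that commute with $s$ and fix $v$ form a copy of $C$. Since $|\lambda|$ is even, we have
\begin{equation}\label{eq:refl}
-r_v\in\<s\>,
\end{equation}
which is the reason for our choice of $\varepsilon$.

\subsection{Maximal subgroups}
Let $q=q_1^l$ with $l$ prime. By a \emph{subfield structure} of index $l$ we mean an $s$-invariant $\F_{q_1}$-form $V_1$ of $V$ on which the defining form takes values in $\F_{q_1}$. In case \cO{} we also require $v\in V_1$.

\begin{lemma}\label{lem:Subfield}
A subfield structure of index $l$ exists only if $l\mid e$. There is at most one in cases \cS{} and \cF, and there are at most $l$ in case \cO.
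\end{lemma}

\begin{proof}
The set of eigenvalues of $s^e$ is closed under taking $q_0$th and $q_1$th powers. If $l\nmid e$, then it is closed under $q_2$th powers, where $q_0=q_2^l$. Let $\xi$ be an eigenvalue of order $q_0+1$, $q_0^2+1$ or $|\lambda|$ in cases \cS, \cF{} and \cO, respectively. Then $\xi^{q_2}=\xi^{\pm q_0^j}$, where $j=0$, $j\leq1$ or $j\leq m-1$, respectively. So $|\xi|$ divides $q_2\pm1$ or $q_0^j/q_2\pm1$, and these numbers are too small. Hence $l\mid e$.

Let $\rho$ be the map that is semilinear for $t\mapsto t^{q_1}$ and fixes $V_1$ pointwise. It commutes with $s$. So $\rho=cs^{e/l}$, where $c$ is an isometry that commutes with $s$, and fixes $v$ in case \cO. As $\rho^l=1$, we have $c^l=s^{-e}$. This equation has at most $l$ solutions in the cyclic group $C$, and at most one in $\<s^e\>$.
\end{proof}

\begin{proposition}\label{prop:MaxS}
In case \cS, a maximal subgroup $H$ of $G$ containing $s$ is the stabiliser of $Q$, $U$, $E_1$ or $E_2$, of a subfield structure, or of an orthogonal decomposition of $V$ into $2$-spaces, one of which is $U$. At most one such decomposition occurs.
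\end{proposition}

\begin{proof}
As $T\not\leq H$, we may apply Aschbacher's theorem \cite[Main Theorem and Table~3.5.C]{KL}. Since $q$ is even, $H$ is reducible, an orthogonal group, a subfield group, the stabiliser of a decomposition into nondegenerate spaces, a field extension group, or an almost simple group in the collection $\mathcal S$. The first three give the subgroups listed. Let $z\in\<s^e\>$ have odd prime order with $[V,z]=U$.

Suppose that $H$ stabilises a decomposition. If $z$ moved a summand, then $\dim[V,z]\geq4$. So $z$ fixes every summand and is nontrivial on exactly one. That summand is $s$-invariant, nondegenerate and contains $U$, so it equals $U$. The element of order $r\geq m$ in $\<s^e\>$ fixes each of the other $m-1$ summands. Its eigenvalues on $U^\perp$ are distinct, so it determines these summands.

In a field extension group, every element $z'$ of odd prime order has $\dim[V,z']\geq4$, so these groups do not occur.

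Finally, let $H\in\mathcal S$. By \cite[Theorem~7.1]{GSa}, for $q\geq4$ even and $n\geq6$, the only member of $\mathcal S$ containing an element whose fixed space has codimension $2$ is $G_2(q)<\Sp_6(q)$. (See \cite[Section~4.3]{H17}, and \cite[Chapter~8]{BHR} for $n\leq12$.) A semisimple element of $G_2(q)$ has eigenvalues $a^{\pm1},b^{\pm1},c^{\pm1}$ with $abc=1$, so $z\notin G_2(q)$.
\end{proof}

In case \cF, let $\gamma$ be a graph-field automorphism of $T$. It normalises $G$ and interchanges the transvections with the involutions of type $a_2$. Let $\Q'$ be the set $\Q$ with the action of $G$ twisted by $\gamma$. The stabilisers of members of $\Q'$ have type $\Sp_2(q)\wr S_2$ for plus type and $\Sp_2(q^2).2$ for minus type.

\begin{proposition}\label{prop:MaxS4}
In case \cF, $s$ fixes a unique $Q'\in\Q'$. Both $Q$ and $Q'$ have type $(-1)^e$. A maximal subgroup containing $s$ is the stabiliser of $Q$, of $Q'$ or of a subfield structure, or is the normaliser of a subgroup $Sz(q)$. At most one subgroup $Sz(q)$ occurs, and none if $f$ is even.
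\end{proposition}

\begin{proof}
If $e$ is odd, then $s^e$ is irreducible on $V$, so $Q$ has minus type. If $e$ is even, then $V$ is an orthogonal sum of two $s^e$-invariant $2$-spaces of the same type, so $Q$ has plus type. The element $s^\gamma$ also lies in $T\sigma$ and its $e$th power has order $q_0^2+1$, so the same holds for $Q'$. The list of subgroups now follows from \cite[Table~8.14]{BHR}.

Each subgroup $Sz(q)$ is $C_T(\tau)$ for a unique involutory graph-field automorphism $\tau$, and $s$ normalises it only if $s$ commutes with $\tau$. If $\tau,\tau'$ both commute with $s$, then $\tau\tau'\in C_T(s)=\<s^e\>$. This element has odd order and is both inverted and centralised by $\tau$, so $\tau=\tau'$.
\end{proof}

In case \cO, \eqref{eq:refl} lets us replace Aschbacher's theorem by the following consequence of the work of Wagner \cite{Wag} and Zalesski\u{\i} and Sere\v{z}kin \cite{ZS} (see also \cite[Theorem~3.7]{EG}).

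\begin{theorem}\label{thm:Refl}
Let $q$ and $n\geq7$ be odd, and let $L\leq\Or_n(q)$ be absolutely irreducible and generated by reflections. Then one of the following holds:
\begin{enumerate}
\item $\Om_n(q)\leq L$;
\item $L$ can be written over a proper subfield of $\F_q$;
\item $q=p$, and $L$ is the reduction of a Weyl group of type $A_n$, $B_n$, $D_n$ or $E_7$, or is $S_{n+2}$ on its fully deleted permutation module.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:MaxO}
In case \cO, assume that $(m,q)\neq(3,3)$. Let $x\in G$ and write $vx=av+w$ with $w\in U$. If $w\neq0$ and $\<x,s\>\neq G$, then either $w\in E_1\cup E_2$, or $w\in cV_1$ for a subfield structure $V_1$ and a scalar $c$ with $c^2\in\F_{q_1}^\times$.
\end{proposition}

\begin{proof}
Let $K=\<x,s\>$. Then $T\not\leq K$, and $K$ does not fix $\<v\>$. If $K$ is reducible, then it stabilises some $E_j$. So it stabilises $E_j^\perp=E_j+\<v\>$, and $w\in E_j$. Assume from now on that $K$ is irreducible.

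The orbit $vK$ spans $V$. Join two of its vectors when they are not orthogonal. The spans of the connected components form an orthogonal decomposition of $V$, which $K$ permutes transitively. The summand containing $v$ is nondegenerate and $s$-invariant, so it is $\<v\>$ or $V$.

In the first case, $s^e$ is a signed permutation matrix fixing $v$. Then $|\lambda|\leq4m$, contrary to \eqref{eq:lambda}. So the graph is connected, and $L=\<r_u\mid u\in vK\>$ is absolutely irreducible. By \eqref{eq:refl} we have $L\leq\<K,-1\>$, so $T\not\leq L$. Note that $s$ normalises $L$.

In case (iii) of Theorem~\ref{thm:Refl}, the normaliser of $L$ in $\Or(V)$ is $\pm S_{n+1}$, $\pm S_{n+2}$, $W(B_n)$ or $W(E_7)$. Then $|\lambda|\leq\max\{4m+6,30\}$, which contradicts \eqref{eq:lambda} since $(m,q)\neq(3,3)$.

So $L$ preserves an $\F_{q_1}$-form $V_1$ of $V$, for some maximal subfield $\F_{q_1}$. By absolute irreducibility, $V_1$ is unique up to a scalar, and a multiple of $Q$ takes values in $\F_{q_1}$ on it. The centre of each reflection in $L$ meets $V_1$ nontrivially, so we may scale $V_1$ to contain $v$. Then $V_1s=V_1$, and $V_1$ is a subfield structure.

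Finally, $r_{vx}\in L$, so $vx\in cV_1$ for some $c$. As $Q(vx)=1$, we have $c^2\in\F_{q_1}^\times$. Projecting to $U$ gives $w\in cV_1$.
\end{proof}

\subsection{Probabilistic method}
Let $J=\Om(U)$ in case \cO, and let $J=\Or(V,Q)$ in the symplectic cases. So $J\leq T$ fixes $\<v\>$ or $Q$. For $x\in G$, let $P(x)$ be the probability that $\<x,s^h\>\neq G$, for uniformly random $h\in J$.

Suppose that $x_1,\dots,x_k$ all move some member of the $T$-orbit of $\<v\>$ or $Q$. After conjugating, we may assume that this member is $\<v\>$ or $Q$. If moreover $\sum_iP(x_i)<1$, then some conjugate of $s$ generates $G$ with each $x_i$.

\begin{proposition}\label{prop:ProbO}
In case \cO{} with $(m,q)\neq(3,3)$, if $x$ moves $\<v\>$, then $P(x)<1/(2q-1)$.
\end{proposition}

\begin{proof}
Conjugating $x$ by $h^{-1}$ replaces the vector $w$ of Proposition~\ref{prop:MaxO} by $wh^{-1}$. This is uniformly distributed over the nonzero vectors of $U$ with a given value of $Q$, and there are at least $q^{2m-1}-q^m$ of them. Fewer than $2q^m$ lie in $E_1\cup E_2$.

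For each subfield structure $V_1$ there are at most two spaces $cV_1$ to consider. If $e=1$, there are no subfield structures. Otherwise $q\geq9$, and by Lemmas~\ref{lem:Count} and~\ref{lem:Subfield} the number of our vectors lying in these spaces is at most
\[ \sum_{l\mid e}2l\big(q^{(2m-1)/l}+q^{m/l}\big)\leq\tfrac{20}{9}\sum_{l\mid e}lq^{(2m-1)/l}\leq\tfrac{20}{9}\big(2q^{-1/2}+fq^{-4/3}\big)q^m<2q^m, \]
where $l$ runs over primes. Thus $P(x)<2/(q^{m-1}-1)$ if $e=1$, and $P(x)<4/(q^{m-1}-1)$ if $e>1$. Both bounds are less than $1/(2q-1)$ in the relevant ranges.
\end{proof}

In the symplectic cases, let $x$ move $Q$, so that $Q^x=Q+(\,\cdot\,,u)^2$ with $u\neq0$. If $V_1$ is a subfield structure, then the map $\rho$ in the proof of Lemma~\ref{lem:Subfield} fixes $Q$, since it commutes with $s$. So $Q$ takes values in $\F_{q_1}$ on $V_1$. If $x$ stabilises $V_1h$, then $\rho^h$ also fixes $Q^x$, so $u\in V_1h$. By Lemma~\ref{lem:Count}, the subfield structures contribute at most
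\begin{equation}\label{eq:sub}
\frac{1}{|uJ|}\sum_{l\mid e}\big(q^{(2m-1)/l}+q^{m/l}\big),\qquad\text{where }|uJ|\geq q^{2m-1}-q^m,
\end{equation}
to $P(x)$. In estimating this sum, note that the numbers $q^{1/l}$ are distinct powers of $2$.

We will also use the fact that each orbit of $\Or^\pm_{2m}(q)$ on nondegenerate $2$-spaces has size at least
\[ \omega_m=\frac{q^{2m-2}(q^m-1)(q^{m-1}-1)}{2(q+1)}. \]

\begin{proposition}\label{prop:ProbS}
In case \cS, if $x$ has prime order and moves $Q$, then $P(x)<1/q$.
\end{proposition}

\begin{proof}
We go through the subgroups in Proposition~\ref{prop:MaxS}. The bound \eqref{eq:sub} is at most $\frac32q^{1/2-m}$. If $x$ stabilises $E_jh$, then $Q$ and $Q^x$ both vanish on it, so $E_jh\leq u^\perp$. By Lemma~\ref{lem:Count}(ii), the two spaces $E_j$ contribute at most $4q^{1-m}$. They occur only when $m$ is even.

Suppose that $x$ stabilises $Uh$. If $x$ fixes every point of $Uh$, then $x$ is linear and trivial on $Uh$. So $Uh$ lies in a given hyperplane, which has probability at most $q^{-2}+q^{1-m}$. Otherwise $x$ moves at least $q-\sqrt q$ points $\<a\>$ of $Uh$, and each determines $Uh=\<a,ax\>$. This has probability at most
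\[ \frac{q^{2m}-1}{(q-1)(q-\sqrt q)\,\omega_m}\leq8q^{2-2m}. \]

Finally, suppose that $x$ moves $Uh$ but preserves the image under $h$ of the decomposition in Proposition~\ref{prop:MaxS}. Then $Uhx$ is one of the other $m-1$ summands. Given $Uh$, each of these is uniformly distributed in an orbit of $\Or((Uh)^\perp)$. So this has probability at most $(m-1)/\omega_{m-1}\leq8q^{2-2m}$.

Adding these bounds and using $q\geq4$, we get
\begin{align*}
qP(x)&\leq2q^{-1}+16q^{-3}+\tfrac32q^{-3/2}\leq\tfrac{15}{16} &&\text{if $m=3$,}\\
qP(x)&\leq q^{-1}+5q^{-2}+16q^{-5}+\tfrac32q^{-5/2}<1 &&\text{if $m\geq4$.}\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:ProbS4}
In case \cF, assume that $(q,e)\neq(4,2)$. Let $x_1,\dots,x_q$ have prime order and move $Q$, and suppose that they include at least as many transvections as $a_2$ involutions. Then $\sum_iP(x_i)<1$.
\end{proposition}

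\begin{proof}
By Section~\ref{ss:Forms}, an $a_2$ involution fixes $\frac12q^3$ members of $\Q'$ of each type. Any other element of prime order fixes at most $q^2$ members.

\emph{Case 1: $e$ is odd.} We have the factorisation $T=\Or_4^-(q)\cdot\Sp_2(q^2).2$ (see \cite[Table~1]{LPS}). So $J$ is transitive on the $\frac12q^2(q^2-1)$ members of $\Q'$ of minus type. Thus $Q'$ contributes $q/(q^2-1)$ to $P(x)$ if $x$ has type $a_2$, and at most $2/(q^2-1)$ otherwise.

Suppose that $s$ normalises $S=Sz(q)$, so that $q\geq8$. The group $J\cap S$ contains $s^e$ and embeds in $\mathrm{SL}_2(q^2).2$. By the subgroup structure of $S$ \cite{Suz}, its order is at most $4(q+\sqrt{2q}+1)$. Hence $S$ has at least $\frac12q^2(q^2-1)(q-\sqrt{2q}+1)$ conjugates under $J$, out of $q^2(q+1)(q^2-1)$ in all. An element of prime order normalises a proportion at most $q^{-2}$ of all the conjugates, by \cite[Proposition~3.6]{H17}. So $S$ contributes at most
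\[ \frac{2(q+1)}{q^2(q-\sqrt{2q}+1)}\leq\frac{3.6}{q^2}. \]
It contributes nothing for transvections and $a_2$ involutions, as graph-field automorphisms interchange these two classes.

Pair each $a_2$ involution with a transvection. If $q=4$, then $e=1$ and $\sum_iP(x_i)\leq\frac45$. If $q\geq8$, then using \eqref{eq:sub} with $l\geq3$ we obtain
\[ \sum_iP(x_i)\leq\frac{q}{q^2-1}\max\Big\{\frac{q+2}{2},\,5.6\Big\}+\frac{12}{7(q-1)}<1. \]

\emph{Case 2: $e$ is even.} Here $q\geq16$, and $Q'$ corresponds to a decomposition $V=W\perp W^\perp$ into $2$-spaces. Its $J$-orbit has size at least $\frac12\omega_2=\frac14q^2(q-1)^2$. So $Q'$ contributes at most $4/(q-1)^2$ to $P(x)$ unless $x$ has type $a_2$.

Let $x$ have type $a_2$, so that $(a,ax)=0$ for all $a\in V$. If $x$ stabilised both summands, it would be trivial on each. So if $x$ preserves the decomposition conjugated by $h$, then it interchanges the summands. In that case $Wh\leq(ax)^\perp$ for all $a\in Wh$.

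We count incident pairs $(\<a\>,Wh)$ with $\<a\>$ nonsingular. Each of the $q^3-q$ nonsingular points lies on $\frac12q(q-1)$ anisotropic and $\frac12q(q+1)$ hyperbolic $2$-spaces. If $Q(ax)\neq0$, then $(ax)^\perp$ meets the quadric in a conic, and it contains at most $q/2$ spaces of either kind through $\<a\>$. We have $Q(ax)=0$ for at most $(q+1)^2$ points $\<a\>$. For these, $(ax)^\perp$ contains no anisotropic $2$-space, and at most $q$ hyperbolic ones through $\<a\>$. So $Q'$ contributes at most
\[ \max\Big\{\frac1{q-1},\ \frac1{q+1}+\frac1{q(q-1)}\Big\}=\frac1{q-1}. \]

Since $Q$ has plus type, $|uJ|\geq q^3-q$ in \eqref{eq:sub}. Pairing as before gives
\[ \sum_iP(x_i)\leq\frac{q}{2(q-1)}+\frac{2q}{(q-1)^2}+\frac{1}{q^2-1}\sum_{l\mid e}\big(q^{3/l}+q^{2/l}\big). \]
This is less than $0.99$ for $q=16$, and less than $0.8$ for $q\geq64$.
\end{proof}

\subsection{Proof of main theorems}

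\begin{proof}[Proof of Theorem~\ref{thm:Sp}]
We have $s(G)\leq q$ by \cite[Theorem~4]{H17}. The bound $u(G)\geq q$ holds for $q=2$ by \cite{BGK}, and for $G=\Sp_4(4).2$ by \cite[Remark~2]{H17}. In case \cS{} it follows from Propositions~\ref{prop:MoveForm} and~\ref{prop:ProbS}.

In case \cF, let $x_1,\dots,x_q$ have prime order. If they include more $a_2$ involutions than transvections, apply $\gamma$ to the $x_i$ and to $s$. This is permissible because we have only used that $s\in T\sigma$ and $|s^e|=q_0^2+1$. Propositions~\ref{prop:MoveForm} and~\ref{prop:ProbS4} now give the required conjugate of $s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:O} and~\ref{thm:Block}]
Let $B$ be a blocking set of $\beta(G)$ admissible points, and let $g\in G$. Some generator of $\<g\>$ lies in $\SO(V)\varphi^j$ with $j\mid f$. Every element of $\SO_{2m+1}(p^j)$ has eigenvalue $1$. So by Lemma~\ref{lem:Shintani}(i), $g$ fixes a nonzero vector $a$ (compare \cite{H21}). Choose $\<w\>\in B$ in $a^\perp$. Then $\<-r_w,g\>$ stabilises $\<a\>$ and is a proper subgroup of $G$. Therefore $s(G)\leq\beta(G)-1$.

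Now assume that $(m,q)\neq(3,3)$, and let $k<\beta(G)$ satisfy the hypotheses of Proposition~\ref{prop:MovePoint}. We apply that proposition with $\Sigma$ the orbit of $\<v\>$. Since $k\leq2q-1$, Proposition~\ref{prop:ProbO} then gives $u(G)\geq k$.

We may take $k=\beta(G)-1$ unless $G=\Om_{2m+1}(5)$ with $m\leq5$. For those groups we may take $k=8=\frac12(3q+1)$, since $\beta(G)\geq9$. Finally, $u(\SO_7(3))\geq3$ by \cite[Theorem~2]{H17}, and $\beta(\SO_7(3))=4$.

This proves Theorem~\ref{thm:Block}, and Theorem~\ref{thm:O} follows from Proposition~\ref{prop:beta}. For its last assertion, note that $d=\frac12(q-1)$ when $q\equiv3\pmod4$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} N. Alon and Z. F\"uredi, \emph{Covering the cube by affine hyperplanes}, European J. Combin. \textbf{14} (1993), 79--83.
\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, LMS Lecture Note Series 407, Cambridge University Press, 2013.
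\bibitem{BW} J. L. Brenner and J. Wiegold, \emph{Two-generator groups, I}, Michigan Math. J. \textbf{22} (1975), 53--64.
\bibitem{BGK} T. Breuer, R. M. Guralnick and W. M. Kantor, \emph{Probabilistic generation of finite simple groups, II}, J. Algebra \textbf{320} (2008), 443--494.
\bibitem{BG} T. C. Burness and S. Guest, \emph{On the uniform spread of almost simple linear groups}, Nagoya Math. J. \textbf{209} (2013), 35--109.
\bibitem{BGH} T. C. Burness, R. M. Guralnick and S. Harper, \emph{The spread of a finite group}, Ann. of Math. \textbf{193} (2021), 619--687.
\bibitem{BH} T. C. Burness and S. Harper, \emph{Finite groups, $2$-generation and the uniform domination number}, Israel J. Math. \textbf{239} (2020), 271--367.
\bibitem{EG} P. Etingof and C. Galindo, \emph{Reflection fusion categories}, arXiv:1803.05568.
\bibitem{GK} R. M. Guralnick and W. M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra \textbf{234} (2000), 743--792.
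\bibitem{GSa} R. M. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra \textbf{268} (2003), 519--571.
\bibitem{GSh} R. M. Guralnick and A. Shalev, \emph{On the spread of finite simple groups}, Combinatorica \textbf{23} (2003), 73--87.
\bibitem{H17} S. Harper, \emph{On the uniform spread of almost simple symplectic and orthogonal groups}, J. Algebra \textbf{490} (2017), 330--371; numbering as in arXiv:1703.09652.
\bibitem{H21} S. Harper, \emph{Shintani descent, simple groups and spread}, J. Algebra \textbf{578} (2021), 319--355.
\bibitem{HSurvey} S. Harper, \emph{The spread of finite and infinite groups}, arXiv:2210.09635.
\bibitem{Jam} R. E. Jamison, \emph{Covering finite fields with cosets of subspaces}, J. Combin. Theory Ser. A \textbf{22} (1977), 253--266.
\bibitem{KL} P. B. Kleidman and M. W. Liebeck, \emph{The subgroup structure of the finite classical groups}, LMS Lecture Note Series 129, Cambridge University Press, 1990.
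\bibitem{LPS} M. W. Liebeck, C. E. Praeger and J. Saxl, \emph{The maximal factorizations of the finite simple groups and their automorphism groups}, Mem. Amer. Math. Soc. \textbf{86} (1990), no. 432.
\bibitem{PL} V. Pallozzi Lavorante, \emph{External points to a conic from a Baer subplane}, arXiv:2104.12434.
\bibitem{Redei} L. R\'edei, \emph{Lacunary polynomials over finite fields}, North-Holland, 1973.
\bibitem{Sor} A. B. S{\o}rensen, \emph{Projective Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{37} (1991), 1567--1576.
\bibitem{Suz} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. \textbf{75} (1962), 105--145.
\bibitem{SW} T. Sz\H{o}nyi and Zs. Weiner, \emph{Small blocking sets in higher dimensions}, J. Combin. Theory Ser. A \textbf{95} (2001), 88--101.
\bibitem{Wag} A. Wagner, \emph{Determination of the finite primitive reflection groups over an arbitrary field of characteristic not two, I--III}, Geom. Dedicata \textbf{9} (1980), 239--253; \textbf{10} (1981), 191--203, 475--523.
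\bibitem{ZS} A. E. Zalesski\u{\i} and V. N. Sere\v{z}kin, \emph{Finite linear groups generated by reflections}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 1279--1307.
\end{thebibliography}

\end{document}
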